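# Efficient Bilateral Trade and Risk Attitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Myerson–Satterthwaite impossibility theorem survives risk aversion. A buyer and a seller have independent private monetary values on a common interval. The impossibility holds for all priors if and only if two ratios of marginal utilities, one for each trader, sum to at least one. In particular, it fails when both traders have any positive constant absolute risk aversion (CARA). Every pair of priors outside an explicit knife-edge family admits efficient trade for some concave utility. For CARA traders, we give a necessary and sufficient condition on the priors. All the mechanisms we construct are deterministic and exactly budget balanced.

## 1 Introduction

The theorem of Myerson and Satterthwaite (1983) is the standard explanation of why private information wastes gains from trade. When values are independent and either party may have the higher one, no mechanism is efficient, incentive compatible, individually rational and free of subsidies. The theorem assumes risk neutrality. For risk-averse traders, the literature offers limit results and sufficient conditions that involve wealth effects. To our knowledge, it has remained open whether risk aversion alone can restore exact efficiency, and if so, when.

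We answer three forms of this question. We (i) characterize the risk attitudes for which the impossibility holds at all priors; (ii) show that some risk attitude overturns it at all priors outside a knife-edge family; and (iii) characterize the priors at which CARA traders can trade efficiently.

The constructions treat trade and no trade separately. A trader's information rent depends on her marginal utility in the event of trade, while her participation depends on both events. Generous prices can therefore lower her rent, and the generosity can be taken back when trade does not occur.

Two examples show the range of outcomes. Let types lie in $[0,1]$, and let both traders have CARA coefficient 4. Suppose first that the cost is below $1/4$ with probability 97.5% and the value is above $3/4$ with probability 97.5%. Under risk neutrality, efficient trade would need a subsidy equal to the entire expected surplus. With risk aversion, it needs none. The usual price is $1/2$. A buyer who reports less than $3/4$ receives a discount of $3/4$, and a seller who reports more than $1/4$ receives a premium of $3/4$. Transfers in the no-trade event make truthful reporting optimal.

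Suppose instead that both types are uniform. Then efficient trade is impossible at these CARA coefficients and at all others. Table 1 compares our results with earlier ones.

**Table 1: Efficient trade under different preferences**

| Work | Preferences | Conclusion |
|---|---|---|
| Myerson and Satterthwaite (1983) | Risk neutral | Impossible |
| Chatterjee and Samuelson (1983); Čopič and Ponsatí | Risk averse | Approached as risk aversion grows |
| Wolitzky (2016) | Maxmin | Exact condition |
| Garratt and Pycia (2023) | Non-quasilinear, with wealth effects | Sufficient conditions |
| This paper | Risk averse, no wealth effects | Exact conditions |

Section 2 reviews earlier work, and Section 3 sets up the model. Section 4 describes the mechanisms, Section 5 states the theorems, and Section 6 concludes. The Appendix contains the proofs.

## 2 Related Literature

Known escapes from the impossibility include shared ownership (Cramton, Gibbons, and Klemperer 1987), correlated types (McAfee and Reny 1992), and ambiguity aversion (Wolitzky 2016). Another line of work accepts the impossibility and bounds the loss. Liu et al. (2026) show that the second best always attains half of the first-best gains. We keep sole ownership, independent types and expected utility, and ask for the first best.

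Chatterjee and Samuelson (1983) observe that risk aversion moves double-auction offers toward true values. Čopič and Ponsatí construct ex post incentive compatible mechanisms that approach efficiency as risk aversion tends to infinity. Neither obtains exact efficiency at a fixed risk attitude.

The closest work is Garratt and Pycia (2023), who show that the impossibility depends on quasilinearity. They obtain efficient trade when wealth effects or risk aversion are large enough, or when utilities respond little to private information. Their analysis is developed for goods whose monetary value varies with wealth, such as normal goods. Our traders value the good at the same amount at every wealth level, so the efficient allocation is exactly that of Myerson and Satterthwaite. Our conditions in Theorems 1 and 3 are also necessary.

The idea of relaxing incentive constraints by making low types' payments depend on whether they win comes from Matthews (1983) and Maskin and Riley (1984). They have a risk-neutral seller to absorb these payments. Here every payment goes to another privately informed, risk-averse trader and changes her incentives. We handle this with the purification argument of Gutmann et al. (1991), which Chen et al. (2019) developed for mechanism design. The duality behind Theorem 3 is in the spirit of Lozanovskii (1969).

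## 3 Bilateral Trade with Risk-Averse Traders

### 3.1 Defining the Environment

A buyer has value $v$ and a seller has cost $c$ for an indivisible good. The types are private and independent. Their distributions $F$ and $G$, which we call the **priors**, have continuous, strictly positive densities $f$ and $g$ on $[0,1]$.

The traders maximize expected utility, with concave, strictly increasing utilities $u,w:\mathbb R\to\mathbb R$ for money. Primes denote right derivatives. We normalize $u(0)=w(0)=0$ and $u'(0)=w'(0)=1$, so that $u(x)\le x$ and $w(x)\le x$.

By the revelation principle, we consider direct mechanisms. A **mechanism** transfers the good according to $q=\mathbf 1\{v>c\}$, charges the buyer $t_B$, and pays the seller $t_S\le t_B$. The payments are Borel functions of the reports and of an independent lottery. Under truthful reporting, the gains are
$$x_B=vq-t_B,\qquad x_S=t_S-cq.$$
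We require utilities to be integrable ex ante under truthful reporting, and at the interim stage for every type and report. Write $U(v)=E[u(x_B)\mid v]$ and $W(c)=E[w(x_S)\mid c]$.

**Definition 1.** Efficient trade is **possible** if some mechanism is Bayesian incentive compatible and has $U\ge0$ and $W\ge0$ everywhere. A mechanism is **simple** if $t_B=t_S=t(v,c)$, with no lottery.

By Jensen's inequality, the outcome of a simple mechanism is Pareto efficient at every type profile, even among lotteries. Our possibility results use simple mechanisms, and our impossibility results cover all mechanisms.

The model has a **reflection** that exchanges the traders. It replaces $(v,c)$ by $(1-c,1-v)$, a price $t$ by $1-t$, and a no-trade transfer $t$ by $-t$. We use it to avoid repeating arguments.

### 3.2 Discussion of the Marginal Utility Ratios

Define
$$m_B=\lim_{x\to\infty}\frac{u'(x)}{u'(0)},\qquad m_S=\lim_{x\to\infty}\frac{w'(x)}{w'(0)}.$$
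Both lie in $[0,1]$, and neither depends on the unit of money.

Under risk neutrality, each trader's expected information rent is at least the whole expected surplus. A risk-averse buyer who imitates a lower type values his extra value at his marginal utility in the event of trade. A low price reduces that marginal utility, but never below $m_B$. Thus $m_B$ is the fraction of the risk-neutral rent that no mechanism can remove.

### 3.3 Some Special Cases

A risk-neutral buyer has $m_B=1$. So does one whose utility is linear in gains and steeper in losses.

A buyer whose utility is bounded above has $m_B=0$. The leading example is **CARA** utility,
$$u(x)=\frac{1-e^{-ax}}{a},\qquad w(x)=\frac{1-e^{-bx}}{b},\qquad a,b>0.$$

## 4 Resulting Mechanisms

### 4.1 Monotone Prices

A **price rule** is a bounded Borel function $p$ on $[0,1]^2$ that is nondecreasing in each argument. Suppose that trade occurs at the price $p(v,c)$. Define
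$$n_B(v)=\int_0^v\!\!\int_0^z u'(z-p(z,c))\,dG(c)\,dz-\int_0^v u(v-p(v,c))\,dG(c),$$
$$n_S(c)=\int_c^1\!\!\int_z^1 w'(p(v,z)-z)\,dF(v)\,dz-\int_c^1 w(p(v,c)-c)\,dF(v).$$

In each line, the first term is the information rent and the second is the utility obtained from trade. The difference must come from the no-trade event. A negative difference is easy to supply, because risk-averse traders can both be made worse off by a bet with each other.

**Lemma 1.** *Suppose that $u$ and $w$ are not both linear. Let $p$ be a price rule and $\tau$ a bounded Borel function such that, for all $v,c\in[0,1]$,*
$$n_B(v)\le\int_v^1u(-\tau(v,c))\,dG(c),\qquad n_S(c)\le\int_0^c w(\tau(v,c))\,dF(v).\tag{1}$$
*Then efficient trade is possible with a simple mechanism. If $\tau=0$ and the ratios $n_B/(1-G)$ and $n_S/F$ are bounded on $(0,1)$, its transfers can be taken bounded.*

*Proof.* See the Appendix. ∎

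### 4.2 A Three-Price Mechanism

Suppose that $p(\cdot,c)$ is a right-continuous step function. Integrating between its jumps gives $n_B(v)=\int_0^v h(v,c)\,dG(c)$, where
$$h(v,c)=-u(c-p(c,c))+\sum_{z\in(c,v]}\big[u(z-p(z-,c))-u(z-p(z,c))\big].\tag{2}$$

**Example 1.** Take CARA traders with $a=b=4$. Suppose that $G(1/4)\ge0.975$ and $F(3/4)\le0.025$, and let
$$p(v,c)=\tfrac12-\tfrac34\mathbf 1\{v<\tfrac34\}+\tfrac34\mathbf 1\{c>\tfrac14\}.$$
By (2), $4h\le 2/e-1<-0.26$ when $c\le1/4$, and $4h\le e^2+e-1<9.11$ otherwise. Since $0.975\times0.26>0.025\times9.11$, we have $n_B\le0$ everywhere. Reflection gives $n_S\le0$, so Lemma 1 applies with $\tau=0$. □

## 5 Characterization Theorems

### 5.1 Risk Attitudes

The fractions $m_B$ and $m_S$ of the surplus are unavoidable rents. Our first theorem shows that nothing else can block efficient trade at all priors.

**Theorem 1.** *Efficient trade is impossible for every pair of priors if and only if*
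$$m_B+m_S\ge1.$$
*If $m_B+m_S<1$, there are intervals $I,J\subset(0,1)$ and $\varepsilon>0$ with the following property. Whenever $\Pr(c\in I)\ge1-\varepsilon$ and $\Pr(v\in J)\ge1-\varepsilon$, efficient trade is possible with a simple mechanism that has bounded transfers.*

*Proof.* See the Appendix. ∎

One risk-neutral trader therefore preserves the impossibility, however risk averse the other is. Two CARA traders overturn it, however small their coefficients are.

### 5.2 Priors

Theorem 1 fixes utilities and uses concentrated priors. If we fix the priors and choose the utilities, concentration is unnecessary.

**Theorem 2.** *Suppose that there is no $\gamma\in(0,1]$ such that*
$$\frac{G(z)}{1-G(z)}=\gamma\,\frac{F(z)}{1-F(z)}\quad\text{for all }z\in(0,1).\tag{3}$$
*Then there is a concave, strictly increasing utility $u=w$ for which efficient trade is possible with a simple mechanism.*

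*Proof.* See the Appendix. ∎

For each $F$, condition (3) excludes only a one-parameter family of distributions $G$. The theorem covers every pair in which the buyer's value strictly dominates the seller's cost stochastically, including pairs arbitrarily close to uniform.

### 5.3 Constant Absolute Risk Aversion

For CARA traders, we can decide the question at each pair of priors. Let $\theta=b/(a+b)$ and $r=ab/(a+b)$, so that $\theta a=(1-\theta)b=r$.

**Definition 2.** A **buyer test** $(\alpha_0,\alpha_1)$ and a **seller test** $(\beta_0,\beta_1)$ are pairs of bounded nonnegative Borel functions on $[0,1]$ such that, for all $z\in[0,1]$,
$$\int_0^z\alpha_0+e^{az}\int_z^1\alpha_1\le1,\qquad \int_z^1\beta_0+e^{-bz}\int_0^z\beta_1\le1.$$

**Theorem 3.** *For CARA traders, efficient trade is possible if and only if every buyer test and every seller test satisfy*
$$\int_0^1\!\!\int_0^1\big(\alpha_q(v)g(c)\big)^{\theta}\big(\beta_q(c)f(v)\big)^{1-\theta}\,dv\,dc\le1,\tag{4}$$
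*where $q=\mathbf 1\{v>c\}$. In that case, it is possible with a simple mechanism.*

*Proof.* See the Appendix. ∎

### 5.4 Interpretation of the Tests

For a CARA buyer, an incentive compatible and individually rational menu is, up to a fixed rebate, equivalent to a random posted price. A buyer test weights the trade and no-trade events of each type so that no posted price $z$ scores more than one. Inequality (4) says that the two traders' requirements can be met from a common budget.

One pair of tests gives a risk-adjusted form of the classical inequality.

**Corollary 1.** *If CARA traders can trade efficiently, then*
$$E\left[q\Big(1+a\frac{1-F(v)}{f(v)}\Big)^{\theta}\Big(1+b\frac{G(c)}{g(c)}\Big)^{1-\theta}e^{-r(v-c)}\right]\le E[q].\tag{5}$$
*With uniform priors, (5) fails for all $a,b>0$.*

*Proof.* See the Appendix. ∎

Let $r\to0$ with $\theta$ fixed. The first-order term of (5) requires the expected virtual surplus to be nonnegative, which is the inequality that Myerson and Satterthwaite show to fail. So the priors in Theorem 1 must change as risk aversion vanishes.

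## 6 Implications and Concluding Remarks

Private information, independence and overlapping supports do not by themselves make bargaining inefficient, even without wealth effects. The conclusion also needs a restriction on risk attitudes or priors, and Theorem 1 identifies the exact restriction on risk attitudes.

Our mechanisms use the full freedom of the original model. Participation is decided at the interim stage, wealth is unlimited, and money changes hands when the good does not. Transfers can be large. Outside Theorem 1, we show only that they are integrable. The utilities in Theorem 2 are close to satiation.

Two questions remain. Theorem 2 is silent on the family (3), which includes identical priors. Also, for fixed priors and utilities other than CARA, Lemma 1 gives only a sufficient condition.

## Appendix: Proofs

A *row* of the square fixes $v$, and a *column* fixes $c$. A null set of rows meets every column in a null set, and conversely. We can therefore redefine transfers on null sets of rows and columns without one repair disturbing another.

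### A Preliminary Lemma

The first lemma shows that a single deterministic transfer can imitate the disposal of utility. Its second step is the extreme-point argument of Gutmann et al. (1991).

**Lemma 2.** *Suppose that $u$ and $w$ are not both linear. Let $\xi,\eta$ be integrable Borel functions on a Borel set $T\subset[0,1]^2$. Suppose that at each point of $T$, some $s\in\mathbb R$ satisfies $\xi\le u(-s)$ and $\eta\le w(s)$. Then there is a Borel function $t$ on $T$, with $t$, $u(-t)$ and $w(t)$ integrable, such that*
$$\int\mathbf 1_T\,(u(-t)-\xi)\,dG(c)=0\ \text{ for a.e. }v,\qquad \int\mathbf 1_T\,(w(t)-\eta)\,dF(v)=0\ \text{ for a.e. }c.$$
*If $\xi$ and $\eta$ are bounded, so is $t$.*

*Proof.* **Step 1: a two-point lottery.** Since the utilities are not both linear, some $\kappa>0$ satisfies
$$w'(+\infty)<\kappa u'(-\infty),\qquad \kappa u'(+\infty)<w'(-\infty).$$
The concave function $H(s)=\kappa u(-s)+w(s)$ then tends to $-\infty$ at least linearly in both directions.

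Fix a point of $T$ and let $d=\kappa\xi+\eta$. By increasing the $s$ in the hypothesis, we find $s_0$ with $u(-s_0)=\xi$ and $w(s_0)\ge\eta$. Hence $\{H\ge d\}$ is a compact interval $[s^-,s^+]$ containing $s_0$, and $H(s^\pm)=d$.

The endpoints are monotone in $d$, so they are Borel. They are bounded in absolute value by a constant times $1+|d|$. The same bound holds for $u(-s^\pm)$ and $w(s^\pm)$, because both are at most $|s^\pm|$ and $H(s^\pm)=d$.

Let $\Delta=u(-s^-)-u(-s^+)\ge0$. Then $w(s^+)-w(s^-)=\kappa\Delta$. Since $s_0\in[s^-,s^+]$, there is a Borel function $\lambda$ with values in $[0,1]$ such that
$$\xi=u(-s^+)+\lambda\Delta,\qquad \eta=w(s^+)-\kappa\lambda\Delta.$$

**Step 2: purification.** Let $\rho(v,c)=\mathbf 1_T\,\Delta\, f(v)g(c)$, which is integrable. Consider all measurable $\lambda'$ with values in $[0,1]$ such that $(\lambda'-\lambda)\rho$ has Lebesgue integral zero on almost every row and column. They form a nonempty, convex, weak\*-compact subset of $L^\infty$, which has an extreme point $\lambda^*$.

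Suppose that $Y=\{\delta<\lambda^*<1-\delta,\ \rho>\delta\}$ has positive measure for some $\delta>0$. By the Lebesgue density theorem, $Y$ fills more than three quarters of some axis-parallel square, of side $2\ell$ say. Hence there is a set $Y_0$ of positive measure in the square's lower left quarter whose translates by $(0,0)$, $(\ell,0)$, $(0,\ell)$ and $(\ell,\ell)$ all lie in $Y$.

Let $\psi$ equal $1,-1,-1,1$ on these translates, respectively, and zero elsewhere. It integrates to zero on rows and columns. Both $\lambda^*\pm\delta^2\psi/\rho$ then belong to our set, contradicting extremality.

Thus $\lambda^*\in\{0,1\}$ almost everywhere on $\{\rho>0\}$. Take a Borel version, and set $t=s^-$ where $\lambda^*=1$ and $t=s^+$ elsewhere. Almost everywhere on $T$,
$$u(-t)-\xi=(\lambda^*-\lambda)\Delta,\qquad w(t)-\eta=-\kappa(\lambda^*-\lambda)\Delta.$$
This gives the required integrals. ∎

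### Proof of Lemma 1

Condition (1) gives $n_B(1)\le0$ and $n_S(0)\le0$. Raise $p$ by a constant on the row $v=1$, and lower it by a constant on the column $c=0$, until $n_B(1)=n_S(0)=0$. The result is still a price rule, and no other value of $n_B$ or $n_S$ changes.

Let $e_B(v)\ge0$ and $e_S(c)\ge0$ be the slacks in (1). On $T=\{0<v<c<1\}$, put
$$\xi=u(-\tau)-\frac{e_B(v)}{1-G(v)},\qquad \eta=w(\tau)-\frac{e_S(c)}{F(c)}.$$
These are integrable because the slacks are bounded. Lemma 2 gives a transfer $t$ such that
$$\int_v^1u(-t)\,dG=n_B(v),\qquad \int_0^c w(t)\,dF=n_S(c)\tag{6}$$
for almost all $v$ and $c$.

On each remaining row $v<1$, replace $t$ by the constant that solves the first equation. It exists because (1) places $n_B(v)/(1-G(v))$ in the range of $u$. Treat the remaining columns $c>0$ likewise. Now (6) holds for all types. Set $t=p$ when $v>c$ and $t=0$ when $v=c$.

Define $D(y,v)=\int_0^v u'(y-p(v,c))\,dG(c)$. It is nondecreasing in $v$, since $p$ is nondecreasing and $u$ is concave and increasing. By (6),
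$$U(v)=\int_0^vD(y,y)\,dy\ge0.$$
A buyer of type $z$ who reports $v$ obtains
$$U(v)+\int_v^zD(y,v)\,dy\ \le\ U(v)+\int_v^zD(y,y)\,dy=U(z),$$
whether $z$ is above or below $v$. Reflection gives the seller's constraints.

Under the additional hypothesis, $\xi$, $\eta$ and the replacement constants are bounded, so $t$ is bounded. ∎

### Proof of Theorem 1

**Impossibility.** Suppose that efficient trade is possible. Let
$$S=E[(v-c)^+]=\int_0^1G(z)(1-F(z))\,dz>0.$$
Type $z+\delta$ can report $z$, so
$$U(z+\delta)-U(z)\ge E\big[(u(x_B+\delta)-u(x_B))\,q\mid v=z\big].$$
Thus $U$ is nondecreasing, and Fatou's lemma gives $U'(z)\ge E[u'(x_B)q\mid v=z]$ almost everywhere. Since $U(0)\ge0$,
$$E[U]\ge\int_0^1(1-F(z))\,E[u'(x_B)q\mid v=z]\,dz\ge m_BS.$$
Likewise $E[W]\ge m_SS$. On the other hand,
$$u(x_B)+w(x_S)\le x_B+x_S\le(v-c)^+,$$
so $E[U]+E[W]\le S$. Hence $m_B+m_S\le1$.

If $m_B+m_S=1$, all these inequalities bind. Almost surely on the event of trade, we then have
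$$u(x_B)=x_B,\quad u'(x_B)=m_B,\quad w(x_S)=x_S,\quad w'(x_S)=m_S,\quad x_B+x_S=v-c.$$
Marginal utilities are positive, so $m_B,m_S\in(0,1)$. The set $\{x:u(x)=x\}$ is an interval on which $u'=1$, except possibly at its right endpoint. So $x_B$ must equal that endpoint, and $x_S$ is constant for the same reason. But $v-c$ is not constant on the event of trade, a contradiction.

**Possibility.** Suppose that $m_B+m_S<1$. Choose $\mu\in(m_B,1-m_S)$, and let
$$v_0=\tfrac12+\mu\delta,\qquad c_0=\tfrac12-(1-\mu)\delta.$$
Since $u'(0)=w'(0)=1$, a small $\delta>0$ gives $0<c_0<v_0<1$ and
$$u(v_0-\tfrac12)>m_B(v_0-c_0),\qquad w(\tfrac12-c_0)>m_S(v_0-c_0).$$
We can therefore choose $c_1\in(0,c_0)$, $v_1\in(v_0,1)$, $K\ge1$ and $\gamma>0$ such that
$$u(v_0-\tfrac12)-(v_0-c_1)\,u'(K-\tfrac12)\ge\gamma,\qquad w(\tfrac12-c_0)-(v_1-c_0)\,w'(K-\tfrac12)\ge\gamma.$$
In particular, $\gamma\le u(1/2)\le1/2$.

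Let $I=(c_1,c_0]$ and $J=[v_0,v_1)$. Let $M$ bound $|u|$ and $|w|$ on $[-K-2,K+2]$, and choose $\varepsilon>0$ with $5M\varepsilon<(1-\varepsilon)\gamma$. Take priors as in the statement. For $k,k'\in[0,1]$, consider the price rule
$$p=\tfrac12-K\mathbf 1\{v<v_0\}+k\mathbf 1\{v\ge v_1\}+K\mathbf 1\{c>c_0\}-k'\mathbf 1\{c\le c_1\}.$$

By (2), $|h|\le5M$ everywhere. For $c\in I$ and $v>c$, there are three cases.

- If $v<v_0$, then $h=-u(c-\tfrac12+K)\le-\gamma$.
- If $v_0\le v<v_1$, then $h=u(v_0-\tfrac12+K)-u(c-\tfrac12+K)-u(v_0-\tfrac12)$. By concavity, this lies between $-u(v_0-\tfrac12)$ and $-\gamma$.
- If $v\ge v_1$, then $h$ is the previous value plus $u(v_1-\tfrac12)-u(v_1-\tfrac12-k)$. It is at most $-\gamma$ when $k=0$, and at least $-u(-\tfrac12)\ge\gamma$ when $k=1$.

Thus, for every $k'$, we have $n_B(1)<0$ at $k=0$ and $n_B(1)>0$ at $k=1$. By reflection, the same holds for $n_S(0)$ with $k$ and $k'$ exchanged. Both are continuous in $(k,k')$. The Poincaré–Miranda theorem gives a pair with $n_B(1)=n_S(0)=0$. Fix this pair.

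It remains to check the sign of $n_B$ elsewhere.

- If $v\le c_0$, then $p(c,c)<0$ and $h<0$ for all $c<v$, so $n_B(v)\le0$.
- If $c_0<v<v_1$, then $n_B(v)\le-(1-\varepsilon)\gamma+5M\varepsilon<0$.
- If $v\ge v_1$, then (2) and $n_B(1)=0$ give
$$n_B(v)=\int_v^1u\big(c-\tfrac12-k-K\big)\,dG(c)\in[-M(1-G(v)),\,0].$$

Since $G(v_1)<1$, the ratio $n_B/(1-G)$ is bounded. Reflection gives the corresponding facts for $n_S$, and Lemma 1 applies with $\tau=0$. ∎

### Proof of Theorem 2

For a bounded Borel function $s$ on $[0,1]$, define
$$N_B(v)=\int_0^v s\,dG,\qquad N_S(c)=-\int_c^1s\,dF.$$

**Step 1: three strict inequalities.** We claim that some continuous $s$ satisfies
$$N_B(1)<0,\qquad N_S(0)<0,\qquad \int N_B\,dF+\int N_S\,dG<0.\tag{7}$$
The left sides are the integrals of $s$ against $g$, $-f$ and $(G(1-F))'$. If no such $s$ exists, separation in $\mathbb R^3$ gives $\lambda_1,\lambda_2,\lambda_3\ge0$, not all zero, with
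$$\lambda_1g-\lambda_2f+\lambda_3(G(1-F))'=0.$$
Integrating gives $\lambda_1G-\lambda_2F+\lambda_3G(1-F)=0$. Evaluation at 1 shows that $\lambda_1=\lambda_2$. This common value is positive, since otherwise $\lambda_3=0$ too. Rearranging gives (3) with $\gamma=\lambda_1/(\lambda_1+\lambda_3)$, contrary to assumption.

**Step 2: no-trade transfers.** Choose $\delta\in(0,1/2)$ so small that $N_B<0$ on $[1-\delta,1]$, $N_S<0$ on $[0,\delta]$, and
$$\int_0^{1-\delta}N_B\,dF+\int_\delta^1N_S\,dG<0.$$
Then there is $\mu>0$ for which
$$R(v)=-(N_B(v)+\mu)\mathbf 1\{v<1-\delta\},\qquad C(c)=(N_S(c)+\mu)\mathbf 1\{c>\delta\}$$
satisfy $\int R\,dF=\int C\,dG$. Call this common value $L$, and put
$$i(v)=\frac{\mathbf 1\{v<\delta\}}{F(\delta)},\qquad j(c)=\frac{\mathbf 1\{c>1-\delta\}}{1-G(1-\delta)},$$
$$\tau_0(v,c)=R(v)j(c)+i(v)C(c)-L\,i(v)j(c).$$
The function $\tau_0$ is bounded and vanishes unless $v<c$. Its row integrals under $G$ are $R$, and its column integrals under $F$ are $C$. By construction,
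$$\sup(N_B+R)<0,\qquad \sup(N_S-C)<0.\tag{8}$$

Multiply $s,\tau_0,R,C$ by a small positive constant so that $|s|\le1$ and $|\tau_0|\le1$. Divide $[0,1]$ into short equal cells. Let $Z$ contain a subinterval of each cell, occupying the fraction $(1+s(z))/2$, where $z$ is the cell's left endpoint.

As the cells shrink, replacing $s$ by $2\cdot\mathbf 1_Z-1$ changes $N_B$ and $N_S$ by a uniformly vanishing amount. Fix a $Z$ for which (8) survives, and let $N_B,N_S$ refer to $2\cdot\mathbf 1_Z-1$ from now on.

**Step 3: utilities and prices.** For small $\varepsilon>0$, let
$$u(x)=w(x)=\min\{x,\ \varepsilon+\varepsilon^2(x-\varepsilon)\}.$$
Define the price rule $p=\varepsilon+y$, where
$$y(v,c)=\sup\big(\{z\in Z:z\le c\}\cup\{z\in\mathbb R\setminus Z:z\le v-2\varepsilon\}\big).$$
The function $y$ is nondecreasing in both arguments and lies between $c$ and $v-2\varepsilon$. The gains from trading at this price are as follows.

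- If $v-c\ge2\varepsilon$, both gains lie in $[\varepsilon,1]$. Each trader has utility $\varepsilon+O(\varepsilon^2)$ and marginal utility $\varepsilon^2$.
- If $0<v-c<2\varepsilon$, both gains lie in $[-\varepsilon,\varepsilon]$.
  - When $[v-2\varepsilon,c]\subset Z$, we have $y=c$. The buyer's marginal utility is 1 and the seller's is $\varepsilon^2$.
  - When that interval is disjoint from $Z$, we have $y=v-2\varepsilon$, and the marginal utilities are reversed.

The remaining profiles lie within $2\varepsilon$ of one of the finitely many boundary points of $Z$ in both coordinates. They have area $O(\varepsilon^2)$, and marginal utilities never exceed 1.

The buyer's information rent is therefore $2\varepsilon\int_0^v\mathbf 1_Z\,dG+O(\varepsilon^2)$, and his utility from trade is $\varepsilon G(v)+O(\varepsilon^2)$. The seller's are $2\varepsilon\int_c^1(1-\mathbf 1_Z)\,dF+O(\varepsilon^2)$ and $\varepsilon(1-F(c))+O(\varepsilon^2)$. Thus, uniformly in types,
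$$n_B=\varepsilon N_B+O(\varepsilon^2),\qquad n_S=\varepsilon N_S+O(\varepsilon^2).$$

Take $\tau=\varepsilon\tau_0$. Utilities are linear on $[-\varepsilon,\varepsilon]$, so the right sides of (1) are $-\varepsilon R(v)$ and $\varepsilon C(c)$. By (8), condition (1) holds for small $\varepsilon$, and Lemma 1 completes the proof. ∎

### Proof of Theorem 3

For a probability measure $\pi$ on $[0,1]$, write
$$A_\pi(v)=\int_{[0,v]}e^{az}\,d\pi(z),\qquad B_\pi(v)=\pi((v,1]).$$
By Fubini's theorem,
$$\int_0^1(\alpha_1A_\pi+\alpha_0B_\pi)\,dv=\int\Big[\int_0^z\alpha_0+e^{az}\int_z^1\alpha_1\Big]d\pi(z).\tag{9}$$
The seller's counterparts are $\int_{[c,1]}e^{-bz}\,d\sigma(z)$ and $\sigma([0,c))$, for a probability measure $\sigma$. We abbreviate
$$\langle\alpha,x\rangle=\iint\alpha_q(v)g(c)\,x\,dv\,dc,\qquad \langle\beta,y\rangle=\iint\beta_q(c)f(v)\,y\,dv\,dc.$$

**Necessity.** Given a mechanism, let
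$$A(v)=E[e^{at_B}q\mid v],\qquad B(v)=E[e^{at_B}(1-q)\mid v].$$
Type $z$ who reports $v$ obtains $(1-e^{-az}A(v)-B(v))/a$. For $v<v'$, the two incentive constraints give
$$e^{-av'}(A(v')-A(v))\le B(v)-B(v')\le e^{-av}(A(v')-A(v)).$$
Hence $A$ is nondecreasing and $B$ is nonincreasing. Also $A(0)=0$, and participation gives $B(0)\le1$.

Define a probability measure by $\pi([0,v])=1-B(v+)$ for $v<1$. Summing the left inequality over fine partitions shows that $A\le A_\pi$ and $B=B_\pi$ at every continuity point of $B$ in $(0,1)$.

By (9), every buyer test has $E\langle\alpha,e^{at_B}\rangle\le1$, where the expectation is over the mechanism's lottery. Likewise $E\langle\beta,e^{-bt_S}\rangle\le1$. Since
$$(e^{at_B})^\theta(e^{-bt_S})^{1-\theta}=e^{r(t_B-t_S)}\ge1,$$
Hölder's inequality gives (4).

**Sufficiency.** Assume (4).

*Step 1: a relaxed solution.* For $n\ge1$, the pairs of tests bounded by $n$ form a convex, weak\*-compact set. For bounded Borel $t$, let
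$$\Psi(t;\alpha,\beta)=\theta\langle\alpha,e^{at}\rangle+(1-\theta)\langle\beta,e^{-bt}\rangle.$$
This is convex in $t$, and affine and weak\*-continuous in the tests. Its infimum over $t$ is the left side of (4). To see this, minimize pointwise over $[-N,N]$, use the arithmetic–geometric mean inequality, and let $N\to\infty$ by dominated convergence.

The minimax theorem (Fan 1953) gives a bounded $t_n$ with $\Psi(t_n;\alpha,\beta)\le1+1/n$ for all tests bounded by $n$. Over these tests, let
$$P_n=\max_\alpha\langle\alpha,e^{at_n}\rangle,\qquad Q_n=\max_\beta\langle\beta,e^{-bt_n}\rangle.$$
The constants $\alpha_0=\alpha_1=e^{-a}$ and $\beta_0=\beta_1=1$ are tests, so $P_n,Q_n>0$. Also
$$P_n^\theta Q_n^{1-\theta}\le\theta P_n+(1-\theta)Q_n\le1+1/n.$$
Adding a constant to $t_n$ leaves this geometric mean unchanged. We may therefore assume $P_n=Q_n\le1+1/n$.

The constant tests also show that $e^{at_n}$ and $e^{-bt_n}$ are bounded in $L^1$. By the theorem of Komlós (1967), the Cesàro means of a common subsequence converge almost everywhere to integrable functions $x$ and $y$. The set $\{(x,y)\in\mathbb R_+^2:x^\theta y^{1-\theta}\ge1\}$ is closed and convex. Together with Fatou's lemma, this gives
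$$x^\theta y^{1-\theta}\ge1\ \text{ a.e.},\qquad \langle\alpha,x\rangle\le1,\qquad\langle\beta,y\rangle\le1$$
for all tests.

*Step 2: random posted prices.* Let $A_0(v)=\int_0^vx\,dG$ and $B_0(v)=\int_v^1x\,dG$. We claim that $A_0\le A_\pi$ and $B_0\le B_\pi$ almost everywhere, for some $\pi$.

The map $\pi\mapsto(A_\pi,B_\pi)$ is affine. It is continuous from the weak topology into $L^1\times L^1$, by bounded convergence. Its range is therefore convex and compact, and the pairs dominated by a member of the range form a closed convex set.

If $(A_0,B_0)$ lies outside that set, separation and (9) give bounded $\alpha_0,\alpha_1\ge0$, not both zero, with
$$\langle\alpha,x\rangle>\max_z\Big[\int_0^z\alpha_0+e^{az}\int_z^1\alpha_1\Big].$$
The maximum is positive, as $z=0$ and $z=1$ show. Dividing by it produces a test that contradicts Step 1. This proves the claim. The same argument gives a measure $\sigma$ for the seller.

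*Step 3: the mechanism.* Increase $x$ by $(A_\pi(v)-A_0(v))/G(v)$ where $c<v$, and by $(B_\pi(v)-B_0(v))/(1-G(v))$ where $c>v$. Increase $y$ in the corresponding way. Both remain integrable. After a change on a null set, $x^\theta y^{1-\theta}\ge1$ everywhere.

Apply Lemma 2 separately to the triangles $\{c<v\}$ and $\{c>v\}$, with $\xi=(1-x)/a$ and $\eta=(1-y)/b$. Its hypothesis holds with $s=(\log x)/a$. We obtain a transfer $t$ such that, for almost every $v$,
$$\int_0^ve^{at}\,dG=A_\pi(v),\qquad \int_v^1e^{at}\,dG=B_\pi(v),\tag{10}$$
and the seller's counterparts hold for almost every $c$.

The monotone functions $A_\pi$ and $B_\pi$ are positive on $(0,1)$, since $x>0$. On each remaining row $v>0$, we can therefore achieve (10) with a constant transfer on each nondegenerate part of the row. Set $t=0$ on the row $v=0$ and on the diagonal. Treat the columns likewise.

Type $z$ who reports $v>0$ now obtains the expected utility of facing a price drawn from $\pi$ and accepting exactly the prices at most $v$. Reporting 0 yields zero. Truthful reporting is therefore optimal and gives nonnegative utility. The same holds for the seller, who faces offers drawn from $\sigma$. ∎

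### Proof of Corollary 1

Take
$$\alpha_0=f,\qquad \alpha_1(v)=e^{-av}\big(f(v)+a(1-F(v))\big),$$
$$\beta_0=g,\qquad \beta_1(c)=e^{bc}\big(g(c)+bG(c)\big).$$
Then $\int_z^1\alpha_1=e^{-az}(1-F(z))$ and $\int_0^z\beta_1=e^{bz}G(z)$, so these are tests. The no-trade event contributes $1-E[q]$ to (4), and the remainder gives (5).

Now let the priors be uniform, so that $E[q]=1/2$. Put $y=1-(v-c)$. For fixed $y\in(0,1)$, the cost ranges over $(0,y)$. Hölder's inequality gives
$$(1+a(1-v))^\theta(1+bc)^{1-\theta}\ge1+r\phi_y(c),\qquad \phi_y(c)=\Big(\frac{y-c}{\theta}\Big)^{\theta}\Big(\frac{c}{1-\theta}\Big)^{1-\theta}.$$
The function $\phi_y$ is strictly concave, vanishes at $0$ and $y$, and equals $y$ at $c=(1-\theta)y$. Its integral therefore exceeds $y^2/2$. The left side of (5) is then strictly greater than
$$\int_0^1\Big(y+\frac{ry^2}{2}\Big)e^{-r(1-y)}\,dy=\Big[\frac{y^2}{2}e^{-r(1-y)}\Big]_0^1=\frac12,$$
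so (5) fails. ∎
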